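\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Global asymptotic stability of the stationary solution for a
parabolic-hyperbolic free boundary problem\\ modeling tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the radially symmetric free boundary model of a tumor made of
proliferating and quiescent cells. Let $\eps$ be the ratio of the nutrient
diffusion time to the growth time. The stationary solution is known to be
locally stable for $\eps=0$ and for small $\eps>0$, and its global stability
was conjectured by Cui for $\eps=0$. We prove that it attracts every solution
at an exponential rate whenever $0\le\eps\le\eps_0$, where $\eps_0$ and the
rate do not depend on the initial data. The proof rests on a comparison
argument in which a cell is located by the volume of tissue lying outside it.
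We also show that a restriction on $\eps$ is necessary: for large $\eps$ there
are unbounded solutions, and the stationary solution is nonlinearly unstable.
\end{abstract}

\section{Introduction}

A tumor spheroid kept in a fixed environment typically approaches a limiting
size, at which cell division near the surface balances cell loss in the
interior. For free boundary models with one type of cell, Friedman and Reitich
\cite{FR} showed that this dormant state is reached from arbitrary initial
sizes if the nutrient diffuses fast enough. Much less is known when several
types of cells are present, because their densities obey nonlocal hyperbolic
equations.

We study the two-species model that goes back to Pettet et al.\ \cite{PPTM}.
The tumor occupies the ball $\rho<R(t)$ in $\mathbb R^3$. The nutrient
concentration $c$, the density $p$ of proliferating cells and the radial
velocity $v$ satisfy
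\begin{gather}
\eps c_t=c_{\rho\rho}+\frac2\rho c_\rho-F(c),\qquad
c_\rho(0,t)=0,\quad c(R(t),t)=1, \label{c}\\
p_t+vp_\rho=f(c,p), \label{p}\\
v_\rho+\frac2\rho v=g(c,p),\qquad v(0,t)=0,\qquad \dot R=v(R,t). \label{v}
\end{gather}
Here $q=1-p$ is the density of quiescent cells, and
\[
f=K_P(c)q-K_Q(c)p+K_M(c)pq,\qquad g=K_B(c)p-K_D(c)q,\qquad K_M=K_B+K_D .
\]
The functions $K_B$ and $K_D$ are the birth and death rates, $K_P$ and $K_Q$
are the rates of transition into the proliferating and the quiescent state,
and $F$ is the consumption rate. They are smooth on $\mathbb R$, and on
$[0,1]$ we assume:
\begin{enumerate}
\item[$(H_1)$] $F(0)=0$ and $F'>0$.
\item[$(H_2)$] $K_B(0)=K_P(0)=0$, $K_B'>0$, $K_P'\ge0$, and $K_P(c)>0$ for $c>0$.
\item[$(H_3)$] $K_D,K_Q\ge0$, $K_D',K_Q'\le0$, and $K_M'\ge0$.
\end{enumerate}
We shall see that a stationary solution exists exactly when
\begin{enumerate}
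\item[$(H_4)$] $K_Q(0)K_D(0)>0$ and
$K_Q(1)K_D(1)<K_B(1)[K_P(1)+K_D(1)]$.
\end{enumerate}
All four conditions hold in the setting of \cite{CCF,Cui08,CF2}, where the
monotonicities are strict and $K_D(1)=K_Q(1)=0$. The assumptions
$(A_1)$--$(A_5)$ of \cite{Cui13} imply $(H_1)$--$(H_3)$. The condition
$K_P'+K_Q'>0$ imposed there will not be needed.

By a \emph{solution} we mean one defined for all $t\ge0$ such that $R$ is
positive and $C^1$, $c$ and $p$ are continuous with values in $[0,1]$,
\eqref{c} holds classically up to the boundary for $t>0$, and \eqref{p} holds
along the cell paths $\dot\rho=v$. Global existence and uniqueness for smooth
data are proved in \cite{CF1} for $\eps=0$ and in \cite{CW} for $\eps>0$. Our
estimates apply to any solution.

Cui and Friedman \cite{CF2} constructed the stationary solution. For $\eps=0$,
Chen, Cui and Friedman \cite{CCF} proved that it is linearly stable, and that
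$R(t)$ tends to the stationary radius provided
$\int_T^{T+1}|\dot R|\,dt\to0$. Cui \cite{Cui08} proved local nonlinear
stability for $\eps=0$, and stated in his introduction the conjecture that the
stability is global. In \cite{Cui13} he extended the local result to small
$\eps>0$. In both papers the data must be close to the stationary solution
together with their first derivatives. We know of no earlier convergence
theorem for large data, even for $\eps=0$.

To state our results, put $r=\rho/R(t)$ and $z=\ln R$, and regard $c,p$ as
functions of $(r,t)$, $0\le r\le1$. If $(c^*,p^*,z^*)$ is a stationary
solution, set
\begin{align*}
d(t)&=\|c-c^*\|_\infty+\|p-p^*\|_\infty+|z-z^*|,\\
d_1(t)&=d(t)+\|c_r-c^*_r\|_\infty+\|r(1-r)(p_r-p^*_r)\|_\infty .
\end{align*}

\medskip\noindent
{\bf Theorem 1.1}\ \ {\em Assume $(H_1)$--$(H_3)$. A stationary solution
exists if and only if $(H_4)$ holds, and it is then unique. In this case there
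are $\eps_0,\mu>0$, depending only on $F,K_B,K_D,K_P,K_Q$, with the following
property. For each $\Lambda>0$ there is $C(\Lambda)$ such that, for all
$0\le\eps\le\eps_0$, every solution with $|z(0)|\le\Lambda$ satisfies
\begin{equation}\label{main}
d(t)\le C(\Lambda)\,d(0)\,e^{-\mu t}\qquad\text{for }t\ge0 .
\end{equation}}

\noindent
{\bf Theorem 1.2}\ \ {\em In the setting of \eqref{main}, suppose also that
$c(\cdot,0)\in C^1[0,1]$, $c_r(0,0)=0$, $p(\cdot,0)\in C^1(0,1)$ and
$d_1(0)<\infty$. Then, with $C=C(\Lambda,\eps)$,
\[
d_1(t)+\|p_t\|_\infty+|\dot z|\le Cd_1(0)e^{-\mu t}\quad(t\ge0),\qquad
\|c_t\|_\infty\le Cd(0)e^{-\mu t}\quad(t\ge1).
\]}

Thus the conjecture of \cite{Cui08} is true, and the estimates of \cite{Cui13}
hold with no smallness assumption on the data and no condition on $p(1,0)$.
(We bound $c_t$ only away from $t=0$, since $C^1$ data do not control it
there.) One would like to remove the smallness of $\eps$ as well. This is
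impossible, even for the local result.

\medskip\noindent
{\bf Theorem 1.3}\ \ {\em Assume $(H_1)$--$(H_4)$. There is $\eps^*$ such that
the following hold for each $\eps\ge\eps^*$.

$(1)$ For every solution with $c(\cdot,0)\equiv1$, $R(t)$ tends to infinity
exponentially.

$(2)$ The stationary solution is unstable: there are $\delta_*>0$ and smooth
initial data with $d(0)$ arbitrarily small whose solutions satisfy
$\sup_{t\ge0}d(t)>\delta_*$.}

\medskip
{\em Remark}:\ \ We do not determine what happens for $\eps_0<\eps<\eps^*$,
and we consider only radial solutions. For the one-species model, unbounded
solutions at large $\eps$ were found in \cite{FR}. From \cite{Cui13} we take
the splitting of $c$ into a quasi-stationary part and a remainder. Comparison
with dilates of an equilibrium is a classical device for monotone sublinear
systems. What makes it available here is the choice of coordinate in
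Section 2.

Section 2 introduces this coordinate, and Section 3 collects preliminary
lemmas. The stationary solution is constructed in Section 4. Section 5 contains
the comparison argument, and Section 6 the proofs of Theorems 1.1 and 1.2.
Theorem 1.3 is proved in Section 7.

\section{Reduction of the problem}

Put
\[
N=R^3,\qquad W=R^3-\rho^3\in[0,N],\qquad x=W/N=1-r^3 .
\]
Up to a constant factor, $N$ is the volume of the tumor and $W$ is the volume
lying outside the sphere of radius $\rho$. We use the same letters for $c,p$ in
all coordinates. A dot on a quantity attached to a cell denotes the derivative
along its path. By \eqref{p} and \eqref{v},
\begin{equation}\label{path}
\dot W=\int_0^Wg(c,p)\,dW',\qquad \dot p=f(c,p),\qquad
\dot N=\int_0^Ng(c,p)\,dW .
\end{equation}
In particular $W=0$ and $W=N(t)$ are cell paths. The Jacobian of the flow grows
at the rate $g$. Hence for $0\le\ell\le1$ the quantity
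$E_\ell=\int_0^N(p+\ell q)\,dW$ satisfies
\begin{equation}\label{E}
\dot E_\ell=\int_0^NS_\ell(c,p)\,dW,
\end{equation}
where
\[
S_\ell=(1-\ell)f+(p+\ell q)g
=[K_B-(1-\ell)K_Q]p+[(1-\ell)K_P-\ell K_D]q .
\]

Let $m(r;z)$ be the radial solution of $\Delta m=e^{2z}F(m)$ in the unit ball
with $m(1;z)=1$. Define
\[
M(x,N)=m\big((1-x)^{1/3};\tfrac13\ln N\big),\qquad
\eta=c-M(W/N,N),\qquad \bar\eta(t)=\|\eta(\cdot,t)\|_\infty .
\]
If $\eps=0$, then $\eta=0$.

The idea of the proof is as follows. At fixed $x$, a larger tumor has less
nutrient. At fixed $W$ it has \emph{more}, because the same outer volume is
spread over a thinner shell. The second fact makes \eqref{path} order
preserving when one of the two profiles being compared decreases in $W$. The
first makes dilates of the stationary solution into upper and lower solutions.

We fix $a_0=\min_{[0,1]}F'$ and a constant $L\ge1$ that bounds $f,g,S_\ell$ and
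their first derivatives on $[0,1]^2$. With
$k_0=\frac12\min\{K_Q(0),K_D(0)\}$ we have
\begin{equation}\label{S}
S_{1/2}(c,p)\le Lc-k_0 .
\end{equation}

\section{Preliminary lemmas}

{\bf Lemma 3.1}\ \ {\em $(1)$ $M$ is positive and strictly decreasing in $x$,
and $0\le1-M\le\frac16F(1)N^{2/3}x$. For each $x>0$, $M(x,N)\to0$ as
$N\to\infty$.

$(2)$ For fixed $W$, the function $N\mapsto M(W/N,N)$, $N\ge W$, is
nondecreasing.

$(3)$ $M$ is nonincreasing in $N$. For each $N_*>0$ there is $\kappa>0$ such
that
\[
|M(x,N_*e^{\pm\zeta})-M(x,N_*)|\ge\kappa x\min\{\zeta,1\}
\qquad(0\le x\le1,\ \zeta\ge0).
\]}

{\em Proof}:\ \ The maximum principle gives $0<m\le1$ and
$m\le\sinh(jr)/(r\sinh j)$ with $j=e^z\sqrt{a_0}$. Moreover
\begin{equation}\label{mr}
0<m_r=\frac{e^{2z}}{r^2}\int_0^rF(m)s^2\,ds\le\frac r3e^{2z}F(m(r;z))
\qquad(r>0).
\end{equation}
These facts give (1).

Let $\mathcal L=\Delta-e^{2z}F'(m)$. Differentiating the equation for $m$, we
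find
\begin{equation}\label{Lm}
\mathcal Lm_z=\mathcal L(rm_r)=2e^{2z}F(m),\qquad
\mathcal L\Big(\frac{m_r}{r^2}\Big)
=-\frac4{r^3}\Big(e^{2z}F(m)-\frac3rm_r\Big)\le0,
\end{equation}
where the sign comes from \eqref{mr}. Now $3N\partial_N[M(W/N,N)]$ equals
$\psi=m_z-rm_r+r^{-2}m_r$. This function satisfies $\mathcal L\psi\le0$ and
$\psi(1)=0$, and $\psi\to+\infty$ as $r\to0$. So it has no negative minimum,
which proves (2).

Finally, $m_z(1;z)=0$, and $\mathcal Lm_z$ is bounded below by a positive
constant when $z$ lies in a compact set. Comparison with a small multiple of
$1-r^2$ gives $-m_z\ge\kappa'(1-r^2)\ge\frac23\kappa'x$ there. This implies
(3). $\quad\Box$

\medskip
At the stationary radius, the inequality $\psi\ge0$ also follows from estimates
used for the linearized problem in \cite[Lemma 3.3]{CuiLin}.

\medskip\noindent
{\bf Lemma 3.2}\ \ {\em On $[0,1]^2$ we have $f_c\ge0$, $g_p\ge0$ and
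$g_c\ge p\min K_B'$. For $c>0$, the function $f(c,\cdot)$ has a unique zero
$\alpha(c)\in(0,1]$, and $\alpha$ is continuous and nondecreasing. If
$0<P\le1$ and $f(c,P)\le0$, then for all $p\in[0,1]$
\begin{equation}\label{b}
f(c,p)-f(c,P)=-b\,(p-P)\qquad\text{with }b\ge K_P(c).
\end{equation}
Put $\alpha_1=\alpha(1)$ and $\lambda=g(1,\alpha_1)$. Then $\lambda>0$ if and
only if the second inequality in $(H_4)$ holds.}

\medskip
{\em Proof}:\ \ The signs of the derivatives follow from $(H_2)$ and $(H_3)$.
For $c>0$ the function $f(c,\cdot)$ is strictly concave, with
$f(c,0)>0\ge f(c,1)$. This gives the assertions on $\alpha$. Identity \eqref{b}
holds with $b=K_Mp+[K_P-f(c,P)]/P$. Lastly, at $c=1$, the inequality
$\lambda>0$ means $\alpha_1>K_D/K_M$, that is,
\[
0<f(1,K_D/K_M)=[K_B(K_P+K_D)-K_QK_D]/K_M.\qquad\Box
\]

\noindent
{\bf Lemma 3.3}\ \ {\em Assume $(H_4)$. There are $\eps_1,\nu,C_0>0$ such that
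every solution with $0\le\eps\le\eps_1$ satisfies
$N(t)\le C_0(1+N(0)e^{-\nu t})$.}

\medskip
{\em Proof}:\ \ Let $n\ge2$ and $J=\int_0^Nc\,(1-r^n)\,dW$. The function
$1-(\rho/R)^n$ is superharmonic and vanishes on the boundary. Also
$F(c)\ge a_0c$ and $3\dot z\le L$. Green's formula therefore gives
\[
\eps\dot J\le3nR-a_0J+\eps\dot z\int_0^Nc\,nr^n\,dW\le3nR-a_0J+\eps LN .
\]
Since $\int_0^Nc\,dW\le J+3N/(n+3)$, it follows from \eqref{E} and \eqref{S}
that $H=E_{1/2}+\eps LJ/a_0$ satisfies
\[
\dot H\le-\Big(k_0-\frac{3L}{n+3}-\frac{\eps L^2}{a_0}\Big)N
+\frac{3nL}{a_0}N^{1/3}.
\]
Take $n$ large and $\eps_1$ small, so that the bracket is at least $k_0/2$ and
$N/2\le H\le2N$. Then $\dot H\le-\nu H+C$, and the assertion follows.
$\quad\Box$

\medskip\noindent
{\bf Lemma 3.4}\ \ {\em If $\eps>0$ and $N\le N_1$ on $[t_1,t]$, then
\begin{equation}\label{eta}
\bar\eta(t)\le e^{-a_0(t-t_1)/\eps}\bar\eta(t_1)
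+F(1)N_1^{2/3}\int_{t_1}^te^{-a_0(t-s)/\eps}|\dot z(s)|\,ds .
\end{equation}}

{\em Proof}:\ \ As in \cite[(2.3)]{Cui13}, in the variables $(r,t)$ we have
\[
\eps(\eta_t-\dot zr\eta_r)=e^{-2z}\Delta\eta-a\eta-\eps\dot z(m_z-rm_r),
\qquad\eta(1,t)=0,
\]
with $a=a(r,t)\ge a_0$. By \eqref{Lm}, $\mathcal L(m_z-rm_r)=0$, so
$|m_z-rm_r|\le m_r(1;z)\le F(1)N^{2/3}$. Hence the right side of \eqref{eta} is
an upper solution and its negative is a lower solution. $\quad\Box$

\section{The stationary solution}

Our hypotheses are weaker than those of \cite{CF2}, so we give a construction,
which also yields the properties needed later.

\medskip\noindent
{\bf Lemma 4.1}\ \ {\em A stationary solution exists if and only if $(H_4)$
holds. In that case there is one, with volume $N_*$ and profiles
$c_*(x)=M(x,N_*)$ and $P(x)$, having the following properties. The function
$P\in C[0,1]\cap C^\infty(0,1)$ is positive and nonincreasing, and
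$P(0)=\alpha_1$. With $U(x)=\int_0^xg(c_*,P)\,dx'$ and $f_*=f(c_*,P)$,
\begin{gather}
UP'=f_*\le0,\qquad U(1)=0,\qquad U'\le\lambda,\qquad
U\ge2U(\tfrac12)\,x(1-x)>0\ \text{ on }(0,1),\label{U}\\
\sup_{0<x\le1/2}|P'|<\infty,\qquad
x(1-x)P'(x)\to0\ \text{ as }x\to0\text{ or }1.\label{P'}
\end{gather}}

{\em Proof}:\ \ {\em Necessity.} For a stationary solution we have $c>0$ and,
by \eqref{E},
\[
\int[(K_B-K_Q)p+K_Pq]\,dW=0,\qquad\int[K_Bp-K_Dq]\,dW=0 .
\]
If $K_Q(0)=0$, then $K_Q\equiv0$ and the first integrand is positive, which is
impossible. If $K_D(0)=0$, the second identity gives $p\equiv0$, which
contradicts the first. Next, $\dot p\le f(1,p)$ and \eqref{b} show that every
solution satisfies
\begin{equation}\label{pup}
p\le\alpha_1+e^{-K_P(1)t}.
\end{equation}
So a stationary solution has $p\le\alpha_1$, and therefore $g<\lambda$ in the
interior. Since $\int g\,dW=0$, we get $\lambda>0$.

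{\em Sufficiency.} By Lemmas 3.1 and 3.2 we can choose $0<N_a<N_b$ such that
\[
g(c_a,\alpha(c_a))>0\ \text{ for }c_a=M(1,N_a),\qquad
L\int_0^1M(x,N_b)\,dx<k_0 .
\]
Put $c_b=M(1,N_b)$ and $\mathcal I=[\alpha(c_b),\alpha_1]$. Let $\mathcal K$ be
the set of nonincreasing functions $(0,1)\to\mathcal I$. It is convex and
compact in $L^1$. Given $(P,N)\in\mathcal K\times[N_a,N_b]$, set
\[
G(x)=g(M(x,N),P(x)),\qquad s=\int_0^1G,\qquad w(x)=\int_0^x(G-s).
\]
Since $G$ is strictly decreasing, $w$ is concave, Lipschitz, positive in
$(0,1)$ and zero at both ends. The solution of $X'=w(X)$, $X(0)=\frac12$, thus
maps $\mathbb R$ increasingly onto $(0,1)$.

The equation $y'=f(M(X(\tau),N),y)$ leaves $\mathcal I$ invariant. It contracts
the distance $|\ln y_1-\ln y_2|$ at rate at least $K_P(c_b)$, because
$y\,\partial_y(f/y)=-K_P/y-K_My$. Hence it has exactly one solution
$y:\mathbb R\to\mathcal I$, namely the limit of the solutions equal to
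$\alpha_1$ at $\tau=-n$. For $h>0$, the function $y(\cdot+h)$ solves an
equation with a smaller right side, so $y(\cdot+h)\le y$ by comparison. Define
$\tilde P\in\mathcal K$ by $\tilde P(X(\tau))=y(\tau)$, and let $\tilde N$ be
the point of $[N_a,N_b]$ nearest to $N+s$.

The map $(P,N)\mapsto(\tilde P,\tilde N)$ is continuous. Indeed, convergence of
$(P,N)$ implies uniform convergence of $w$, hence locally uniform convergence
of $X$ and, by the contraction property, of $y$. By Schauder's theorem there is
a fixed point $(P,N)$. It satisfies $wP'=f(M,P)$ in $(0,1)$. The limits of the
monotone function $y$ are zeros of $f$, so $P(0)=\alpha_1$ and
$P(1)=\alpha(M(1,N))$.

If $N=N_a$, then $G\ge g(c_a,\alpha(c_a))>0$, so $s>0$ and $\tilde N>N$, a
contradiction. If $N=N_b$, we integrate $(w(1+P))'$ over $(0,1)$ and use
\eqref{S} to get
\[
\frac s2\int_0^1(1+P)=\int_0^1S_{1/2}(M,P)<0 ,
\]
so $\tilde N<N$, again a contradiction. Hence $N_a<N<N_b$, $s=0$ and $w=U$.
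This is the required stationary solution, and \eqref{U} follows from the
concavity of $U$.

Since $f_*$ vanishes at both ends, \eqref{U} gives the limits in \eqref{P'}.
Since $f(1,P)\ge0$, we have $U|P'|\le f(1,P)-f(c_*,P)\le L(1-c_*)\le Cx$. So
$P'$ is bounded on $(0,\frac12]$. $\quad\Box$

\medskip
From now on we assume $(H_4)$, fix this stationary solution, and put
$\gamma=K_P(c_*(1))>0$. By \eqref{b},
\begin{equation}\label{gam}
f(c_*,p)-f_*=-b\,(p-P)\ \text{ with }b\ge\gamma,\qquad f_p(c_*,P)\le-\gamma .
\end{equation}
The negativity of $f_p(c_*,P)$ was already used in \cite{CCF}.

\section{Decay estimates by comparison}

Let $\kappa$ be as in Lemma 3.1, and put $\theta=\kappa P(1)\min K_B'$. Choose
$K\ge1$ so large that $\xi_0=6L/(\theta K)$ satisfies
\[
\xi_0\le\frac12,\qquad 3L\xi_0\sup_{(0,1/2]}|P'|\le\frac\gamma4 .
\]
Then put
\[
\delta=\min\Big\{1,\frac{\gamma}{4L}\Big\},\qquad
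\mu=\min\Big\{\frac LK,\frac\gamma4\Big\}.
\]
Let $\zeta(t)$ be a positive solution of $\dot\zeta=-\mu\min\{\zeta,1\}$, and
set
\[
\sigma=K^{-1}\min\{\zeta,1\},\qquad N^\pm=N_*e^{\pm\zeta}.
\]
Note that $\dot\zeta=-\mu K\sigma$ and $\dot\sigma\ge-\mu\sigma$. We say that a
solution is \emph{trapped} at time $t$ if
\begin{equation}\label{trap}
\begin{gathered}
N^-<N<N^+,\\
p<P(W/N^+)+\sigma\ \text{ for }0\le W\le N,\\
p>P(W/N^-)-\sigma\ \text{ for }0\le W\le N^-.
\end{gathered}
\end{equation}
No monotonicity of $p$ is required, and $\zeta$ may be arbitrarily large.

\medskip\noindent
{\bf Lemma 5.1}\ \ {\em If a solution is trapped at $t_1$ and
$\bar\eta\le\delta\sigma$ on $[t_1,t_2]$, then it is trapped on $[t_1,t_2]$.}

\medskip
{\em Proof}:\ \ Suppose not, and let $t'$ be the first time at which
\eqref{trap} fails. The non-strict inequalities hold on $[t_1,t']$. We treat
both sides together. Put $\xi=W/N^\pm$, where $W\le N$ for the upper sign and
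$W\le N^-$ for the lower sign, so that $0\le\xi\le1$. Parts (2) and (3) of
Lemma 3.1 give, respectively,
\[
\pm[c-M(\xi,N^\pm)]\le\delta\sigma,\qquad
\pm[M(\xi,N^\pm)-c_*(\xi)]\le-\kappa K\sigma\xi .
\]
In $g(c,p)$ replace first $p$ by $P(\xi)$, then $c$ by $M(\xi,N^\pm)$, and then
$M(\xi,N^\pm)$ by $c_*(\xi)$. By Lemma 3.2,
\begin{equation}\label{fg}
\pm[g(c,p)-U'(\xi)]\le\sigma(2L-\theta K\xi),\qquad
\pm[f(c,p)-f(c_*(\xi),p)]\le\frac{\gamma\sigma}4 .
\end{equation}
Along a cell path, $\dot\xi=(N^\pm)^{-1}\int_0^Wg\,dW'\mp\xi\dot\zeta$. We
integrate the first inequality in \eqref{fg} and use $\mu K\le L$ to obtain
\begin{equation}\label{xi}
\pm[\dot\xi-U(\xi)]\le\sigma\xi\big(3L-\tfrac12\theta K\xi\big)
=3L\sigma\xi\,(1-\xi/\xi_0).
\end{equation}
In particular $\pm\dot\xi<0$ at $\xi=1$. Applied to the path $W=N(t)$, this
excludes $N(t')=N^\pm(t')$.

Hence $\pm[p-P(\xi)]=\sigma$ at some point at time $t'$. On the path through
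this point we have $\xi<1$ shortly before $t'$. For the upper sign this is
because $N<N^+$. For the lower sign it is because $\dot\xi>0$ at $\xi=1$. The
right side of \eqref{xi} is nonpositive for $\xi\ge\xi_0$, so the choice of $K$
gives $\pm|P'(\xi)|(\dot\xi-U)\le\gamma\sigma/4$. Using $|P'|U=-f_*$,
\eqref{fg} and \eqref{gam}, we get
\[
\pm\frac d{dt}[p-P(\xi)]=\pm[f(c,p)-f_*(\xi)]\pm|P'(\xi)|(\dot\xi-U)
\le\mp b\,[p-P(\xi)]+\frac{\gamma\sigma}2 .
\]
On the path $W=0$ the same holds, with the term containing $P'$ absent. Now
$\pm[p-P(\xi)]\to\sigma(t')$ as $t\uparrow t'$, while $b\ge\gamma$ and
$\dot\sigma\ge-\gamma\sigma/4$. So $\pm[p-P(\xi)]-\sigma$ is decreasing just
before $t'$. It is negative there, and hence cannot vanish at $t'$. This is a
contradiction. $\quad\Box$

\medskip
In the variable $x=W/N$, define
\[
I(t)=|z-z^*|+\|c-c_*\|_\infty+\|p-P\|_{L^1(0,1)} .
\]

\noindent
{\bf Lemma 5.2}\ \ {\em For each $N_1$ there is $\eps_2>0$ with the following
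property. Let $0\le\eps\le\eps_2$, and let $N\le N_1$ for $t\ge t_1$. Suppose
that at time $t_1$ the solution is trapped and $\bar\eta\le\delta\sigma/2$.
Then it is trapped for all $t\ge t_1$, and $I\le C\sigma$ whenever $\zeta\le1$.
The constant $C$ depends only on the coefficients.}

\medskip
{\em Proof}:\ \ Let $[t_1,t_2)$ be the maximal interval on which
$\bar\eta<\delta\sigma$. By Lemma 5.1 the solution is trapped there. Suppose
first that $\zeta\le1$, and extend $P$ by zero for $x>1$. Then \eqref{trap}
gives
\[
P(xe^{2\zeta})-\sigma\le p\le P(xe^{-2\zeta})+\sigma\qquad(0\le x\le1).
\]
Since $P$ is monotone, $\|p-P\|_{L^1}\le\sigma+e^{2\zeta}-e^{-2\zeta}$. Also
$|z-z^*|\le\zeta/3$ and $\|c-c_*\|_\infty\le\bar\eta+C\zeta$. As
$\zeta=K\sigma$, we get $I\le C\sigma$, and so
\[
3|\dot z|=\Big|\int_0^1[g(c,p)-g(c_*,P)]\,dx\Big|\le LI\le C\sigma .
\]
If $\zeta\ge1$, then $3|\dot z|\le L=LK\sigma$. Thus $|\dot z|\le C\sigma$ on
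all of $[t_1,t_2)$.

For $\eps=0$ we have $\bar\eta=0$ and $t_2=\infty$. For $0<\eps\le a_0/(2\mu)$,
we insert $\sigma(s)\le\sigma(t)e^{\mu(t-s)}$ in \eqref{eta} and find
\[
\bar\eta(t)\le\big(\tfrac12\delta+CN_1^{2/3}\eps\big)\sigma(t)
\le\tfrac34\delta\sigma(t),
\]
provided $\eps_2$ is small. Hence $t_2=\infty$. $\quad\Box$

\section{The proofs of Theorems 1.1 and 1.2}

{\em The proof of Theorem 1.1}:\ \ Put $N_1=C_0(2+3N_*)$, and let
$\eps_0\le\min\{\eps_1,\eps_2\}$. We shall decrease $\eps_0$ once more, in a
way that does not depend on the data. We first prove that
\begin{equation}\label{I}
I(t)\le C(\Lambda)\,d(0)\,e^{-\mu t}\qquad(t\ge0).
\end{equation}

{\em Step 1}:\ \ Let $d(0)\le\delta_1$, with $\delta_1$ small. Then
$\bar\eta(0)\le Cd(0)$, and $N\le N_1$ for all $t$ by Lemma 3.3. Since $P$ is
nonincreasing, there is a constant $C'$ such that the hypotheses of Lemma 5.2
hold at $t_1=0$ for every $\sigma(0)\in(C'd(0),1/K)$, with
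$\zeta(0)=K\sigma(0)$. This interval is nonempty if $\delta_1$ is small. As
$\sigma=\sigma(0)e^{-\mu t}$, we obtain \eqref{I}.

{\em Step 2}:\ \ Let $d(0)>\delta_1$, and put $\sigma_0=1/K$. By Lemma 3.3,
$N\le N_1$ for $t\ge T_0=T_0(\Lambda)$. We have $\bar\eta\le1$ and
$|\dot z|\le L/3$. So by \eqref{eta}, if $\eps_0$ is small in terms of the
coefficients only,
\[
\bar\eta(t)\le\delta\sigma_0/2\qquad\text{for }t\ge T_0+1 .
\]
Choose $T$ with $e^{-K_P(1)T}\le\sigma_0/4$, and put $t_1=T_0+1+T$. By
\eqref{pup},
\begin{equation}\label{up}
p(W,t_1)\le\alpha_1+\sigma_0/4\qquad(0\le W\le N(t_1)).
\end{equation}

On $[0,t_1]$ we have $N\ge N_0:=e^{-3\Lambda-Lt_1}$. A cell path with
$W(t_1)\le W_0$ satisfies $W\le W_0e^{LT}$ on $[t_1-T,t_1]$. Note that
$L\bar\eta\le\gamma\sigma_0/8$ on this interval and that $\gamma\le K_P(1)$. By
Lemma 3.1(1), we can therefore choose $W_0=W_0(\Lambda)\in(0,N_0)$ so small
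that $L(1-c)\le K_P(1)\sigma_0/4$ on all such paths during $[t_1-T,t_1]$. There
we have, by \eqref{b},
\[
\dot p\ge f(1,p)-L(1-c)\ge-b\,(p-\alpha_1)-K_P(1)\sigma_0/4,\qquad b\ge K_P(1).
\]
It follows that
\begin{equation}\label{low}
p(W,t_1)\ge\alpha_1-\sigma_0/2\qquad(0\le W\le W_0).
\end{equation}

Now take $Z=Z(\Lambda)\ge1$ so large that
\[
N_*e^{-Z}<W_0,\qquad N_*e^Z>N_1,\qquad
P(N_1e^{-Z}/N_*)>\alpha_1-\sigma_0/2 .
\]
By \eqref{up}, \eqref{low} and $P\le\alpha_1$, the solution is trapped at $t_1$
with $\zeta(t_1)=Z$ and $\sigma(t_1)=\sigma_0$. So Lemma 5.2 applies. The
function $\zeta$ reaches $1$ at time $t_1+(Z-1)/\mu$, and decays like
$e^{-\mu t}$ afterwards. Before that time $I\le C(\Lambda)$, because
$|\dot z|\le L/3$. Hence $I\le C(\Lambda)e^{-\mu t}$, which gives \eqref{I}
since $d(0)>\delta_1$.

{\em Step 3}:\ \ It remains to estimate $D(t)=\|p-P\|_\infty$. In the variable
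$x$, the cell paths satisfy
\[
\dot x=w(x,t):=\int_0^xg\,dx'-x\int_0^1g\,dx' .
\]
With $\Gamma=g(c,p)-g(c_*,P)$ we have
$w-U=(1-x)\int_0^x\Gamma-x\int_x^1\Gamma$. Therefore
\begin{equation}\label{w}
|w-U|\le2Lx(1-x)(D+I),\qquad|w-U|\le LI .
\end{equation}
By \eqref{P'}, $2Lx(1-x)|P'|\le\gamma/4$ near both endpoints. We use the first
bound in \eqref{w} there and the second one elsewhere. This gives
$|P'||w-U|\le\gamma D/4+CI$ on $(0,1)$. By \eqref{gam},
\[
\frac d{dt}[p-P(x)]=-b\,(p-P)+[f(c,p)-f(c_*,p)]-P'(w-U),
\]
and hence
\[
D(t)\le e^{-\gamma t}D(0)+\int_0^te^{-\gamma(t-s)}
\Big[\frac\gamma4D(s)+CI(s)\Big]ds .
\]
Gronwall's inequality, \eqref{I} and $\mu\le\gamma/4$ now yield \eqref{main}.

The criterion for existence is Lemma 4.1. Uniqueness follows by applying
\eqref{main} with $\eps=0$ to any other stationary solution. $\quad\Box$

\medskip
{\em The proof of Theorem 1.2}:\ \ Constants may now depend on $\Lambda$ and
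$\eps$. We have $|\dot z|\le Cd$. By Theorem 1.1, $z$, $d$ and
$\int_0^\infty d\,dt$ are bounded. If $\eps=0$, then $c=m(r;z)$ and the bounds
for $c$ are immediate. If $\eps>0$, then $u=c-c^*$ satisfies, in the unit ball,
\[
\eps(u_t-\dot zru_r)=e^{-2z}\Delta u+O(d),\qquad u(1,t)=0,\qquad|u|\le d .
\]
The standard gradient estimates for linear parabolic equations give
$\|u_r\|_\infty\le Cd_1(0)$ for $t\le1$, and
$\|u_r\|_\infty\le Cd(0)e^{-\mu t}$ for $t\ge\frac14$.

Let $t\ge1$, and let $\phi$ be the time derivative of $c$ at fixed $\rho$. Then
$u_t=\phi+\dot zrc_r$. The $W^{2,1}_2$ estimate for $u$ provides a time
$s\in[t-\frac34,t-\frac12]$ with $\|\phi(s)\|_{L^2}\le Cd(0)e^{-\mu t}$.
Moreover $\eps\phi_t=\Delta\phi-F'(c)\phi$ in the tumor, and $\phi=-\dot zc_r$
on its boundary. So on $[s,t]$, $|\phi|$ is bounded by the supremum of its
boundary values plus the solution of the heat equation in $\mathbb R^3$ with
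data $|\phi(s)|$, extended by zero. This gives the bound for $c_t$.

For $p$, note that $U\partial_x$ is comparable to $r(1-r)\partial_r$ in
absolute value. The flow is $C^1$ in $0<x<1$. So we may differentiate along it,
and $\Pi=Up_x$ satisfies
\[
\dot\Pi=(f_p+\beta)\Pi+Uf_cc_x,\qquad\beta=\frac{U'(w-U)}U-(w-U)_x .
\]
By \eqref{U} and \eqref{w}, $|\beta|+|w-U|/U\le Cd$. The stationary value of
$\Pi$ is $f_*$, and $Uf_*'=f_p(c_*,P)f_*+Uf_c(c_*,P)c_*'$ is bounded.
Subtracting, we get
\[
\frac d{dt}[\Pi-f_*(x)]=(f_p+\beta)(\Pi-f_*)+O(d+\|u_r\|_\infty),
\qquad f_p+\beta\le-\gamma+Cd .
\]
Since $d$ is integrable and $\mu<\gamma$, it follows that
$\|\Pi-f_*\|_\infty\le Cd_1(0)e^{-\mu t}$. Finally,
$p_t=(f-f_*)-(\Pi-f_*)-\Pi\,(w-U)/U$ obeys the same bound. $\quad\Box$

\section{The proof of Theorem 1.3}

{\em Proof of $(1)$}:\ \ At $c=1$, the matrix
\[
\begin{pmatrix}K_B-K_Q&K_P\\K_Q&-K_P-K_D\end{pmatrix}
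\]
has the eigenvector $(\alpha_1,1-\alpha_1)^T$ with eigenvalue $\lambda>0$. The
corresponding left eigenvector is $(1,\ell)$, where
$\ell=K_P(1)/[\lambda+K_P(1)+K_D(1)]\in(0,1)$. Thus
$S_\ell(1,p)=\lambda(p+\ell q)$. Put $J=\int_0^N(1-c)\,dW$. By \eqref{E}, and
because $c_\rho\ge0$ on the boundary,
\[
\dot E_\ell\ge\lambda E_\ell-LJ,\qquad
\eps\dot J\le F(1)N\le F(1)E_\ell/\ell .
\]
If $\eps\ge4LF(1)/(\lambda^2\ell)$, then $H=E_\ell-2LJ/\lambda$ satisfies
$\dot H\ge\lambda H/2$. Since $J(0)=0$, we obtain
$N\ge H\ge\ell N(0)e^{\lambda t/2}$. $\quad\Box$

\medskip
{\em Proof of $(2)$}:\ \ Here we use the \emph{inner} volume $V=\rho^3$. For
$V\ge0$, let $\hat c(V)$ and $\hat p(V)$ be the values of $c_*$ and $P$ at
$x=(1-V/N_*)^+$. Put
\[
\hat u(V)=\int_0^Vg(\hat c,\hat p)\,dV',\qquad k=K_M(\hat c),\qquad
\hat f_p=f_p(\hat c,\hat p).
\]
Then $\hat u=-N_*U\le0$ for $V\le N_*$, and $\hat u=\lambda(V-N_*)$ for
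$V\ge N_*$. By Section 4,
\[
\hat u\hat p'=f(\hat c,\hat p),\qquad\hat u'\le\lambda,\qquad
\hat f_p\le-\gamma .
\]
The derivatives $\hat c',\hat p',k'$ are nonnegative, bounded for $V\ge N_*/2$,
and zero for $V>N_*$.

Suppose that a solution satisfies $d(t)\le\delta_*$ for all $t\ge0$. Put
\[
h=N-N_*,\qquad\varphi=p-\hat p,\qquad\chi=c-\hat c .
\]
These three quantities are uniformly $o(1)$ as $\delta_*\to0$. We work on a
time interval on which $h>0$, and $\|\cdot\|$ denotes the norm of $L^2(0,N)$.
The cell velocity is $\dot V=\hat u+Y$, where
$Y=\int_0^V[g(c,p)-g(\hat c,\hat p)]\,dV'$. We have $Y_V=o(1)$, and
$|Y-y|\le C\|\chi\|$ for $y=\int_0^Vk\varphi\,dV'$. Moreover
\begin{equation}\label{hphi}
\dot h=\lambda h+Y(N),\qquad
\dot\varphi=(\hat f_p-k\varphi)\varphi-\hat p'Y+O(|\chi|).
\end{equation}

{\em Step 1: an energy estimate.} For $\tau\in(0,1)$ and $V_1\in(N_*/2,N_*)$
let
\[
\omega(V)=\hat p'(\min\{V,V_1\})+\tau,\qquad
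\mathcal E=\int_0^N\frac{k\varphi^2}\omega\,dV .
\]
Since $\int_0^N\omega\le C$, we have
$\|y\|_\infty+\|\varphi\|_{L^1}\le C\mathcal E^{1/2}$, with $C$ independent of
$\tau$ and $V_1$. As $y_V=k\varphi$,
\begin{align*}
-2\int_0^N\frac{k\varphi}\omega\hat p'y
&=-y(N)^2+2\int_0^N\frac{k\varphi}\omega(\omega-\hat p')y\\
&\le C\mathcal E\Big(\int_0^N\frac{(\omega-\hat p')^2}\omega\Big)^{1/2}
\le C\mathcal E\Big(\tau+\frac{N-V_1}\tau\Big)^{1/2}.
\end{align*}
We fix first $\tau$ and then $V_1$ so that the last expression is at most
$\gamma\mathcal E/4$ for all small $\delta_*$.

The logarithmic derivative along a cell path of the product of $k/\omega$ and
the Jacobian is
\[
B=\hat u'+Y_V+(\hat u+Y)\Big(\frac{k'}k-\frac{\omega'}\omega\Big).
\]
On $(0,V_1)$ we have $\hat u+Y=(1+o(1))\hat u$ by \eqref{U}, and
$\hat uk'\le0$. Differentiating $\hat u\hat p'=f(\hat c,\hat p)$ and using
$f_c\ge0$ gives $\hat u\hat p''\ge(\hat f_p-\hat u')\hat p'$ there. With
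$\vartheta=\hat p'/\omega\in[0,1]$, it follows that
\[
2\hat f_p+B\le2\hat f_p+\hat u'+\vartheta(\hat u'-\hat f_p)+o(1)
\le2\lambda-\gamma+o(1).
\]
For $V>V_1$ the same final bound holds, since $\omega'=0$, $\hat uk'\le0$ and
$k'$ is bounded. We now integrate along the cell paths and then over all cells,
using \eqref{hphi} and the boundedness of $1/\omega$ and $\hat p'/\omega$. For
small $\delta_*$ this yields
\begin{equation}\label{en}
\dot{\mathcal E}\le\Big(2\lambda-\frac\gamma2\Big)\mathcal E
+C_1\mathcal E^{1/2}\|\chi\|,\qquad
\dot h\ge\lambda h-C_1(\mathcal E^{1/2}+\|\chi\|),
\end{equation}
the first inequality being understood in integrated form. The constant $C_1$
does not depend on $\eps$. Fix $a>0$ with
$C_1(a+a^2)\le\min\{\lambda/2,\gamma/8\}$.

{\em Step 2: the nutrient.} Let $R_*=N_*^{1/3}$. Continue the stationary
nutrient profile slightly beyond $\rho=R_*$ as a radial solution $c^e$ of
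$\Delta c^e=F(c^e)$. Then $0\le c^e-1\le C_2h$ for $R_*\le\rho\le R$. Put
\[
\psi(\rho)=\frac{R_*\sinh j\rho}{\rho\sinh jR_*},\qquad j^2=\frac{\eps\lambda}2 .
\]
Thus $\Delta\psi=j^2\psi$, $\psi\ge1$ for $\rho\ge R_*$, and
$\|\psi\|_{L^2(0,N_*)}\to0$ as $\eps\to\infty$. Choose $\eps^*$ such that
$2C_2\|\psi\|_{L^2(0,N_*)}\le a^2/4$ for $\eps\ge\eps^*$. For each such $\eps$,
decrease $\delta_*$ so that $2C_2\|\psi\|\le a^2/2$.

As initial data take a small $h(0)>0$,
\[
c(\rho,0)=c^e(\rho)-\frac{c^e(R(0))-1}{\psi(R(0))}\,\psi(\rho),
\]
and any smooth $p(\cdot,0)$ with values in $[0,1]$ and
$|p(\cdot,0)-\hat p|\le h(0)^2$. As $h(0)\to0$, the rescaled function
$c(\cdot,0)$ tends to $c^*$ in $C^1$, so it takes values in $[0,1]$ for small
$h(0)$. Also $d(0)\to0$, and $\mathcal E(0)\le a^2h(0)^2/2$ for small $h(0)$.

The difference $u=c^e-c$ solves $\eps u_t=\Delta u-\tilde au$ with
$\tilde a>0$. It satisfies $0\le u\le C_2h\psi$ initially and on the boundary.
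As long as $\dot h\ge\lambda h/2$, the function $C_2h\psi$ is an upper
solution. Hence $|\chi|\le2C_2h\psi$, and
\begin{equation}\label{chi}
\|\chi\|\le a^2h/2 .
\end{equation}
This holds in particular at $t=0$.

{\em Step 3: conclusion.} Consider the maximal interval $[0,t_2)$ on which
$h>0$, $\mathcal E<a^2h^2$ and $\|\chi\|<a^2h$. On it, \eqref{en} and the
choice of $a$ give $\dot h\ge\lambda h/2$ and
\[
\frac d{dt}\frac{\mathcal E}{h^2}\le-\frac\gamma4\frac{\mathcal E}{h^2}+C_1a^3
\le-\frac\gamma4\Big(\frac{\mathcal E}{h^2}-\frac{a^2}2\Big).
\]
So $\mathcal E\le a^2h^2/2$, and \eqref{chi} holds. Therefore $t_2=\infty$ and
$h(t)\ge h(0)e^{\lambda t/2}$ for all $t$. This contradicts $d\le\delta_*$.
$\quad\Box$

\medskip
{\em Remark}:\ \ In Step 2 one may instead take for $p(\cdot,0)$ the function
$\hat p$, with its corner at $V=N_*$ rounded off on an interval of length
$h(0)$. Then $\mathcal E(0)=O(h(0)^3)$, so the argument still applies, and
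$d_1(0)\to0$ by \eqref{P'}. Thus the instability is also present in the norm
used in \cite{Cui13}.

\begin{thebibliography}{9}

\bibitem{CCF} X. Chen, S. Cui and A. Friedman, A hyperbolic free boundary
problem modeling tumor growth: asymptotic behavior, {\em Trans. Amer. Math.
Soc.} 357 (2005), 4771--4804.

\bibitem{Cui08} S. Cui, Asymptotic stability of the stationary solution for a
hyperbolic free boundary problem modeling tumor growth, {\em SIAM J. Math.
Anal.} 40 (2008); arXiv:0712.2484.

\bibitem{Cui13} S. Cui, Asymptotic stability of the stationary solution for a
parabolic-hyperbolic free boundary problem modeling tumor growth, {\em SIAM J.
Math. Anal.} 45 (2013); arXiv:1303.3667.

\bibitem{CuiLin} S. Cui, Linearized stability for a multi-dimensional free
boundary problem modeling two-phase tumor growth, arXiv:1310.5206.

\bibitem{CF1} S. Cui and A. Friedman, A hyperbolic free boundary problem
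modeling tumor growth, {\em Interfaces Free Bound.} 5 (2003), 159--181.

\bibitem{CF2} S. Cui and A. Friedman, A free boundary problem for a singular
system of differential equations: an application to a model of tumor growth,
{\em Trans. Amer. Math. Soc.} 355 (2003), 3537--3590.

\bibitem{CW} S. Cui and X. Wei, Global existence for a parabolic-hyperbolic
free boundary problem modelling tumor growth, {\em Acta Math. Appl. Sin. Engl.
Ser.} 21 (2005), 597--614.

\bibitem{FR} A. Friedman and F. Reitich, Analysis of a mathematical model for
the growth of tumors, {\em J. Math. Biol.} 38 (1999), 262--284.

\bibitem{PPTM} G. J. Pettet, C. P. Please, M. J. Tindall and D. L. S. McElwain,
The migration of cells in multicell tumor spheroids, {\em Bull. Math. Biol.} 63
(2001), 231--257.

\end{thebibliography}
\end{document}
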